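\documentclass[twoside,fleqn]{article}
\usepackage{amsmath,amssymb}

\title{Axion Searches with a Resonant Tree of Cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The volume of a cavity detector of high mass axions is limited by the
precision with which it can be built. A detector is described in which $N$
cavities are locked into one mode by a tree of half-wave transmission lines.
In a circuit model that includes losses and errors in the lines, it is shown to
approach the signal power and scanning rate of $N$ perfectly matched cavities.
Arbitrary fractional frequency errors of order $\lambda/L$ are allowed, where
$\lambda$ is the wavelength and $L$ the size of the detector. Independent errors
may be of order $(\ln N)^{-1/3}$. The corresponding tolerances are $1/Q$ for
power-combined cavities, and $(\lambda/L)^2$ and $N^{-1/6}$ for a large cavity
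used in its lowest mode. At a given fractional precision $\Delta/\omega$, the
usable volume thus grows as $(\omega/\Delta)^3$. Maxwell's equations are shown
to imply that no cavity made of conductors and non-dispersive materials
achieves a larger exponent.
\end{abstract}

\section{Introduction}

The axion solves the strong $CP$ problem and is a candidate for the dark
matter of our galaxy. Halo axions convert to photons in a cavity placed in a
static magnetic field $\vec B$ of strength $B_0$ \cite{ps}. In the notation of
Sikivie's review \cite{rev}, the power on resonance and the scanning rate are
\begin{equation}
P=g_{a\gamma\gamma}^2\,\frac{\rho_a}{m_a}\,B_0^2\,V C\,Q_L ,\qquad
\frac{df}{dt}\propto \frac{B_0^4\,V^2C^2Q_L}{T_n^2},
\label{rate}
\end{equation}
provided the loaded quality factor $Q_L$ is less than that of the axion line.
Here $V$ is the volume, $T_n$ the noise temperature, and
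\begin{equation}
C=\frac{\left|\int d^3r\,\vec E\cdot\vec B\right|^2}
{B_0^2V\int d^3r\,\epsilon|\vec E|^2}
\label{C}
\end{equation}
the form factor. We set $\hbar=c=1$. At high axion mass, a magnet bore is many
wavelengths $\lambda=2\pi/\omega$ across. The question is how large $V$ can be
made, with $C$ of order one, out of imperfect parts.

One approach is to power-combine many cavities \cite{rev,hag}. Arrays of this
kind are being developed by ADMX \cite{admx} and by Lentz et al.\
\cite{lentz}. The cavities must be matched to within their linewidth.
Jeong et al.\ \cite{jeong} found that four cavities keep 95\% of their power
if the fractional mismatch is within $0.42/Q$, where $Q$ is the unloaded
quality factor. In practice each cavity needs its own tuning control.

A second approach is to couple neighboring cells so that they share a mode.
Examples are multiple-cell cavities \cite{cell}, the beehive of Withers and Kuo
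\cite{bee}, and the plasma haloscope \cite{plasma}. These work at the edge of a
band of collective modes. In a structure of size $L$ the mode spacing there is
at most of order $\omega(\lambda/L)^2$, and smooth errors larger than the
spacing localize the mode \cite{hag,baker}. Kuo \cite{kuo} and Bartram et al.\
\cite{bartram} read out large cavities through summing networks, which collect
the signal from many ports.

The closest earlier result is that of the RADES group \cite{rades}. By
alternating inductive and capacitive irises along a chain of $N$ cells, they
moved the axion mode to the center of its band. The spacing then falls as $1/N$
instead of $1/N^2$. A related idea underlies the $\pi/2$ mode of side-coupled
linear accelerators \cite{knapp}. Both constructions are one-dimensional.

We obtain the tolerance $\lambda/L$ in all three directions at once. For
independent errors we obtain a tolerance which does not involve $Q$ and depends
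only logarithmically on $N$. To our knowledge, no earlier haloscope design has
either property. Section~2 describes the detector. Section~3 derives its
performance in the presence of errors and losses. Section~4 shows that the
scaling $\lambda/L$ cannot be improved. Section~5 makes numerical comparisons
and lists the limitations. All results are analytical.

\section{The cavity tree}

Place $N=8^n$ cavities, called cells, on a cubic lattice of spacing
$d\sim\lambda$ and side $L=2^nd$. Connect each cube of eight cells to a common
junction, each cube of eight such junctions to a further junction, and so on.
A node of level $k$ serves $8^k$ cells. The cells are the nodes of level 0, and
the amplifier is attached to the root, of level $n$. There are no isolation
resistors.

A line of level $k$ joins a node of that level to its parent. The lines of one
level have a common nominal length, which is a whole number of half wavelengths
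at the design frequency $\omega_0$. Such a line forces the voltages at its two
ends to be equal up to a sign. The sign is common to the level and we drop it.
Standing waves on half-wave lines have been used in a similar way to
synchronize clock oscillators \cite{clock}.

The delay of a level $k$ line is at most $2^k\tau$. If the lines follow the
axes of the lattice, $\tau$ is $3d/2$ rounded up to a half wavelength. The total
length of line is then of order $Nd$, so the lines occupy a fixed fraction of
the space. The delay from any cell to the root is less than
\begin{equation}
T=2^n\tau\sim L .
\end{equation}

We use the usual narrow-band circuit description, with time dependence
$e^{-i\omega t}$ and $x=\omega-\omega_0$. Cell $j$ has one mode, with frequency
$\omega_0+\delta_j$ and energy decay rate $\kappa=\omega_0/Q$. It obeys
\begin{equation}
\left[\kappa/2-i(x-\delta_j)\right]u_j+J_j=F .
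\label{cell}
\end{equation}
The voltage $u_j$ and current $J_j$ are normalized so that $|u_j|^2$ is the
stored energy and $2\,{\rm Re}(u_j^*J_j)$ is the outgoing power. The axion drive
$F$ is the same in all cells, with
$|F|^2=g_{a\gamma\gamma}^2\rho_aB_0^2V_cC_c/4$. Here $V_c$ and $C_c$ are the
volume and form factor of one cell. We take $V=NV_c$.

Let a line $\ell$ of level $k$ have delay $\tau_\ell$ and admittance
$Y=8^ky_\ell$. Let its phase exceed the nominal value by $\phi_\ell$. Denoting
the end nearer the root by a prime,
\begin{equation}
u'=u\cos\phi+\frac{iJ}{Y}\sin\phi ,\qquad J'=J\cos\phi+iYu\sin\phi .
\label{line}
\end{equation}
A lossless line stores the energy $\tau_\ell(Y|u'|^2+|J'|^2/Y)$. At a junction
the voltages agree and the currents add. The admittances are referred to the
cell voltage. With an ideal transformer in each junction, all lines may have the
same physical impedance.

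The current delivered by the $8^k$ cells behind a node has the form
\begin{equation}
J=8^k\,(GF+is\,u).
\end{equation}
For a cell, $G=1$ and $s=x-\delta_j+i\kappa/2$. Substituting in
Eq.~(\ref{line}) shows that a line maps $(s,G)$ to
\begin{equation}
s'=h\,(s\cos\phi+y\sin\phi),\qquad G'=hG ,
\label{rec}
\end{equation}
where
\begin{equation}
h=\frac{1}{\cos\phi-(s/y)\sin\phi}=\cos\phi+\frac{s'}{y}\sin\phi .
\label{h}
\end{equation}
A junction averages the eight values of $s'$, and likewise those of $G'$.

For $F=0$ one has $u=hu'$. If the root voltage is 1, the voltage $U$ at any node
is therefore the product of the factors $h$ between that node and the root. It
follows that $G=N^{-1}\sum_jU_j$ at the root.

Attach to the root a load which draws the current $J=N\beta\kappa u/2$. It
receives the power
\begin{equation}
P(x)=\frac{N\beta\kappa\,|F|^2\,|G|^2}{|\beta\kappa/2-is|^2}.
\label{P}
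\end{equation}
The standard of comparison is a set of $N$ perfectly matched cells with
coupling $\beta$ and an ideal combiner. This gives
\begin{equation}
P_0(x)=\frac{N\beta\kappa\,|F|^2}{x^2+(1+\beta)^2\kappa^2/4}.
\label{P0}
\end{equation}
On resonance, $P_0$ is the fraction $\beta/(1+\beta)$ of the power in
Eq.~(\ref{rate}).

The lossless tree has a mode at each frequency where $s=0$ at the root. By
Eq.~(\ref{C}), its form factor is $C=C_cG^2/D$, where
\begin{equation}
D=\frac1N\sum_jU_j^2+\frac1N\sum_\ell 8^k\tau_\ell\,U_\ell'^{\,2}
\left(y_\ell+\frac{s_\ell'^{\,2}}{y_\ell}\right)
\label{D}
\end{equation}
is the stored energy per cell.

The mechanism is easiest to see when the lines are perfect and $\omega_0$ is the
mean of the cell frequencies. At $x=\kappa=0$ we then have $h=1$, so that all
cells have equal voltage whatever their detunings. At each node, $-s$ is the
average of $\delta_j$ over the cells it serves. Let $\bar\delta_k$ be the rms of
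these averages over level $k$. If the lines of that level have $y_\ell=y_k$ and
$\tau_\ell=2^k\tau$, then exactly
\begin{equation}
\frac{C_c}{C}=1+\sum_{k=0}^{n-1}2^k\tau
\left(y_k+\frac{\bar\delta_k^{\,2}}{y_k}\right).
\label{exact}
\end{equation}
The only cost of the errors is energy stored in the lines. For errors bounded by
$\Delta$, the choice $y_k=\Delta$ gives $C_c/C\le1+2\Delta T$.

For independent errors of rms $\sigma_0$, the expectation of $\bar\delta_k^{\,2}$
is at most $\sigma_0^28^{-k}$. The choice $y_k=\sigma_08^{-k/2}$ gives
\begin{equation}
\left\langle\frac{C_c}{C}\right\rangle\le1+2\sigma_0\tau\sum_k2^{-k/2}
<1+6.83\,\sigma_0\tau
\label{rms}
\end{equation}
for every $N$. The sum converges because the averaged errors fall by $\sqrt8$
per level, whereas the delays only double. Sums over scales of this kind are
familiar from the matching of random points \cite{match}.

\section{Constraints from fabrication errors}

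In a real tree the lines are imperfect and lossy. A denominator in
Eq.~(\ref{h}) may then vanish, and a resonance in one branch may short out the
rest. We now show how to prevent this. Write the errors as
\begin{align}
\hbox{cell $j$:}\quad & s=-\delta_j^{\,r}+p_j, & p_j&=x-\Delta_j+i\kappa/2,
\nonumber\\
\hbox{line $\ell$:}\quad & \phi=\phi_\ell^{\,r}+\tau_\ell\,p_\ell, &
p_\ell&=x-\Delta_\ell+i\kappa_\ell/2 .
\label{err}
\end{align}
The systematic errors $\Delta_j,\Delta_\ell$ are arbitrary real numbers of
modulus at most $\Delta$. The lines have decay rates $0\le\kappa_\ell\le\kappa$.
The random errors $\delta_j^{\,r},\phi_\ell^{\,r}$ are independent, are
distributed symmetrically about zero, and satisfy $|\delta_j^{\,r}|\le\sigma$
and $|\phi_\ell^{\,r}|\le\arctan t$. They need not be identically distributed.

Choose an accuracy $0<\eta\le1/20$ and a failure probability $0<q<1$, and let
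$\Lambda=\ln(3N/q)$. Assume that
\begin{equation}
\Delta T\le\frac\eta8,\qquad \kappa T\le\frac\eta8,\qquad
\sigma\tau\Lambda^{1/3}\le\frac\eta8,\qquad t=\frac\eta\Lambda .
\label{tol}
\end{equation}
Define
\begin{equation}
\Gamma=\eta/T,\qquad r_k=\sigma\min\left(1,\sqrt{\Lambda/8^k}\right),
\end{equation}
and give the lines of level $k$ any fixed admittances with
\begin{equation}
2.5\,(r_k+\Gamma)\le y_\ell\le\bar y_k\equiv3\,(r_k+\Gamma).
\label{design}
\end{equation}
This design uses only the bounds on the errors, not their values.

The main result is the following. {\it With probability at least $1-q$, and for
all systematic errors at once, the lossless tree has a mode at some
$|x_*|<0.6\,\Gamma$ with
\begin{equation}
C\ge\frac{C_c}{(1+20\eta)^2},
\label{mainC}
\end{equation}
and the lossy tree delivers to its single port the power
\begin{equation}
P(x)\ge\frac{P_0(x-x_*)}{(1+20\eta)^2}
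\qquad\hbox{for all } |x-x_*|\le\frac\Gamma4 ,\ \beta>0.
\label{mainP}
\end{equation}}

The derivation takes three steps. We will use $\Lambda>3$ and $\Lambda>2n$,
which imply $t<1/60$ and $nt<\eta/2$. Also, with $X=2^k\Lambda^{-1/3}$,
\[
2^kr_k=\sigma\Lambda^{1/3}\min(X,X^{-1/2}).
\]
Summing two geometric series gives $\sum_k2^kr_k\le6\sigma\Lambda^{1/3}$. With
Eq.~(\ref{tol}) we conclude that
\begin{equation}
r_n\le\frac\Gamma8,\qquad 2\sum_{k<n}2^k\tau\,\bar y_k\le10.5\,\eta .
\label{sums}
\end{equation}

\subsection{Random errors}

First set all $p$ to zero. We show that, with probability at least $1-q$, every
node of level $k$ satisfies
\begin{equation}
|s|\le b_k\equiv2r_k+\Gamma/8 .
\label{bk}
\end{equation}
Modify the recursion by replacing $s$ with zero, before it enters a line,
whenever it violates Eq.~(\ref{bk}). It suffices to bound the probability that
the modified recursion meets a violation. If it meets none, it coincides with
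the true recursion.

Reversing the sign of all errors in a branch reverses the sign of $s$. Hence
every $s$ and $s'$ is symmetrically distributed. Values in disjoint branches are
independent. Since $b_k\le y_\ell$, Eq.~(\ref{rec}) gives
\begin{equation}
|s'|\le\frac{|s+y\tan\phi|}{1-t},
\label{dom}
\end{equation}
where $s$ is the value after any replacement.

We follow Hoeffding's method \cite{hoef}. Say that a symmetric variable $Z$ has
parameter $v$ if $\langle\cosh\theta Z\rangle\le e^{\theta^2v/2}$ for all real
$\theta$. Then $|Z|>\sqrt{2\Lambda v}$ has probability at most $2e^{-\Lambda}$.
Parameters add when independent symmetric variables are added, and remain valid
when $|Z|$ is decreased. A symmetric variable bounded by $b$ has parameter
$b^2$.

By Eq.~(\ref{dom}), the nodes of level $k$ therefore have parameter $v_k$, where
\[
v_0=\sigma^2,\qquad v_{k+1}=\frac{v_k+t^2\bar y_k^2}{8(1-t)^2}.
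\]
Now $(1-t)^{-2n}<1.06$, $\bar y_i^2\le18(r_i^2+\Gamma^2)$,
$8^ir_i^2\le\sigma^2\Lambda$ and $18n\Lambda t^2\le9\eta^2$. Iterating,
\begin{equation}
v_k\le\frac{1.06}{8^k}\Big[\sigma^2+t^2\sum_{i<k}8^i\bar y_i^2\Big]
\le1.09\,\frac{\sigma^2}{8^k}+2.73\,t^2\Gamma^2 .
\end{equation}
If $8^k\ge\Lambda$, this gives
$\sqrt{2\Lambda v_k}\le1.5\,r_k+0.07\,\Gamma<b_k$. A violation at such a node has
probability at most $2e^{-\Lambda}$.

If $8^k<\Lambda$, then $r_i=\sigma$ for all $i\le k$, and iterating
Eq.~(\ref{dom}) directly gives
\[
|s|\le(1-t)^{-n}\left[\sigma+3nt(\sigma+\Gamma)\right]
\le1.11\,\sigma+0.08\,\Gamma<b_k .
\]
No violation can occur at such a node.

There are fewer than $8N/7$ nodes, so the total probability of a violation is
less than $(16/7)Ne^{-\Lambda}<q$. From now on we assume that there is none.
Eqs.~(\ref{sums}), (\ref{bk}) and (\ref{dom}) then give, at $p=0$,
\begin{equation}
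|s_\ell'|\le2.1\,r_k+0.2\,\Gamma\quad\hbox{on every line},\qquad
|s|\le3\Gamma/8\quad\hbox{at the root}.
\label{base}
\end{equation}

\subsection{Systematic errors and losses}

Next let the $p_j$ and $p_\ell$ be any complex numbers of modulus at most
$\Gamma$. Call the tree regular if all $h$ are finite and
$|s_\ell'|\le y_\ell$ on every line. We first derive bounds which hold for a
regular tree, and then show that the tree is always regular.

Along any path from a cell to the root,
$\sum|\phi_\ell|\le nt+\Gamma T\le1.5\,\eta$. For a regular tree, the second
form of Eq.~(\ref{h}) gives
\[
|h-1|\le\cosh|\phi|-1+\sinh|\phi|=e^{|\phi|}-1 .
\]
Any product $U$ of factors $h$ along part of a path therefore obeys
\begin{equation}
|U-1|\le e^{1.5\eta}-1\le1.6\,\eta,\qquad |U^2-1|\le e^{3\eta}-1 .
\label{U}
\end{equation}

From Eq.~(\ref{rec}), $\partial s'/\partial s=h^2$ and
$\partial s'/\partial\phi=y+s'^2/y$. By the chain rule, the value of $s$ at the
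root has derivatives
\begin{equation}
\frac{\partial s}{\partial p_j}=\frac{U_j^2}{N},\qquad
\frac{\partial s}{\partial p_\ell}=\frac{8^k\tau_\ell}{N}\,U_\ell'^{\,2}
\left(y_\ell+\frac{s_\ell'^{\,2}}{y_\ell}\right).
\label{der}
\end{equation}
These are the terms of $D$ in Eq.~(\ref{D}). There are $N/8^k$ lines of level
$k$, and the last bracket has modulus at most $2\bar y_k$. Eqs.~(\ref{sums}) and
(\ref{U}) thus give
\begin{equation}
\sum_j\left|\frac{\partial s}{\partial p_j}-\frac1N\right|
+\sum_\ell\left|\frac{\partial s}{\partial p_\ell}\right|
\le e^{3\eta}(1+10.5\,\eta)-1\le16\,\eta .
\label{key}
\end{equation}
The same argument applies to each $s_\ell'$, with the sums restricted to the
line $\ell$ and the branch behind it, and with $N$ replaced by $8^k$.

Now replace $p$ by $\theta p$ and raise $\theta$ from 0 to 1. The tree is
regular at $\theta=0$ by Eq.~(\ref{base}). As long as it stays regular,
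Eq.~(\ref{key}) shows that each $s_\ell'$ has moved by at most
$(1+16\eta)\Gamma\le1.8\,\Gamma$. Hence
\[
|s_\ell'|\le2.1\,r_k+2\,\Gamma<y_\ell .
\]
The factors $h$ remain bounded by Eq.~(\ref{U}), so no denominator approaches
zero. Regularity therefore cannot be lost at any $\theta\le1$.
Eqs.~(\ref{U}) and (\ref{key}) hold whenever all $|p|\le\Gamma$.

\subsection{Signal power and scanning rate}

Without losses, all derivatives in Eq.~(\ref{der}) are positive, and those with
respect to the cells sum to at least $(1-1.6\eta)^2>0.84$. At
$x=\Delta+0.45\,\Gamma$, every $p$ lies between $0.45\,\Gamma$ and
$0.7\,\Gamma$. Integrating from $p=0$ and using Eq.~(\ref{base}), we find at the
root
\[
s\ge(-0.375+0.84\cdot0.45)\,\Gamma>0 .
\]
Likewise $s<0$ at $x=-\Delta-0.45\,\Gamma$. So $s$ vanishes at some
$|x_*|\le0.575\,\Gamma$. There $G\ge1-1.6\eta$ and $D\le1+16\eta$. For
$\eta\le1/20$,
\begin{equation}
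1+16\eta\le(1-1.6\eta)(1+20\eta),
\label{el}
\end{equation}
and Eq.~(\ref{mainC}) follows.

Restore the losses and take $|x-x_*|\le\Gamma/4$. Then
$|{\rm Re}\,p|\le0.95\,\Gamma$ and $|{\rm Im}\,p|\le\Gamma/16$, so
$|p|\le\Gamma$. Relative to the lossless tree at $x_*$, each $p_j$ has changed
by $\nu=x-x_*+i\kappa/2$, and each $p_\ell$ by an amount of modulus at most
$|\nu|$. Integrating along the straight segment between the two sets of values,
Eq.~(\ref{key}) gives $|s-\nu|\le16\eta|\nu|$. Since
$|\nu|\le|\beta\kappa/2-i\nu|$,
\[
|\beta\kappa/2-is|\le(1+16\eta)\,|\beta\kappa/2-i\nu| .
\]
Inserting this and $|G|\ge1-1.6\eta$ in Eq.~(\ref{P}), and using
Eq.~(\ref{el}), proves Eq.~(\ref{mainP}).

The tree is passive. At uniform temperature, and read out through an isolator at
that temperature, it has the same $T_n$ as a single cavity. The scanning rate is
then proportional to $\int P^2dx$. The ideal array is fastest at $\beta=2$. For
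that coupling, the region $|x|>\Gamma/4$ contributes at most a fraction
$(4/3\pi)(6\kappa/\Gamma)^3$ of $\int P_0^2dx$. Therefore
\begin{equation}
\frac{df}{dt}\ \ge\ \frac{1-92\,(\kappa T/\eta)^3}{(1+20\eta)^4}\,
\left(\frac{df}{dt}\right)_{\rm ideal}.
\label{scan}
\end{equation}
The numerator exceeds 0.82 by Eq.~(\ref{tol}). The ratio to the ideal rate tends
to one as $\eta$ and $\kappa T/\eta$ tend to zero.

At fixed $\eta$ and $q$, the rate grows as $N^2$. With $\tau\sim\lambda$, the
tolerances in Eq.~(\ref{tol}) are
\begin{equation}
\frac\Delta\omega\sim\frac\lambda L,\qquad
\frac\sigma\omega\sim(\ln N)^{-1/3},\qquad t\sim(\ln N)^{-1}.
\label{scal}
\end{equation}
The quality factor enters only through the requirement $L\lesssim Q\lambda$.

\section{Constraints from causality}

The first tolerance in Eq.~(\ref{scal}) says that the light crossing time must
be shorter than the time in which the cells would drift out of phase. We now
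show that this is necessary, without using a circuit model.

Consider a closed cavity of any shape, made of perfect conductors and of
materials with frequency-independent $\epsilon(\vec r)\ge1$ and
$\mu(\vec r)\ge1$. It may contain wires, irises, dielectric plates or
transmission lines. Let the static field, with $|\vec B|\le B_0$, be confined to
a right prism of volume $V$ between $z=0$ and $z=L$. Let $\xi=z/L$ in that
range, continued as 0 below it and as 1 above it. Replace $\epsilon$ by
$\epsilon\,e^{2\gamma\xi}$, with $0\le\gamma\le\zeta$. This changes all local
frequencies and delays by a fraction of order $\zeta$ at most. It is a
systematic error with $\Delta\simeq\zeta\omega$.

{\it Let $0<C_0\le1$ and $\zeta\le\sqrt{C_0}/4$. Suppose that for every such
$\gamma$ the cavity has a mode with frequency at least $\omega$ and form factor
at least $C_0$. Then
\begin{equation}
\zeta\,\omega L\le\frac{2^{13}M^5}{C_0^3},\qquad M=\lceil8/C_0\rceil .
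\label{nogo}
\end{equation}}

The idea is that modes belonging to different $\gamma$ become nearly orthogonal
when $\zeta\omega L$ is large. They cannot then all overlap with $\vec B$.

Take $\gamma_i=i\zeta/M$ for $i=1,\dots,M$, and let
$\epsilon_i=\epsilon\,e^{2\gamma_i\xi}$. Choose real fields for the corresponding
modes, with
\[
\nabla\times\vec E_i=\omega_i\mu\vec H_i,\quad
\nabla\times\vec H_i=\omega_i\epsilon_i\vec E_i,\quad
\int\epsilon_iE_i^2=\int\mu H_i^2=1,
\]
and $\int\vec E_i\cdot\vec B>0$. The fields $\vec v_i=\sqrt{\epsilon_i}\,\vec E_i$
have unit norm in the inner product
$(\vec v,\vec v\,')=\int\vec v\cdot\vec v\,'$. Maxwell's equations give
\begin{align}
\nabla\cdot(\omega_i\vec E_j\times\vec H_i-\omega_j\vec E_i\times\vec H_j)
&=(\omega_j^2\epsilon_j-\omega_i^2\epsilon_i)\,\vec E_i\cdot\vec E_j
\nonumber\\
&=2\omega_i\omega_j\,\vec v_i\cdot\vec v_j\,\sinh Z_{ij},
\label{poy}
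\end{align}
where $Z_{ij}=\ln(\omega_j/\omega_i)+(\gamma_j-\gamma_i)\xi$. For $i\ne j$, the
linear function $Z_{ij}$ has a single real zero $\xi_{ij}=\xi_{ji}$.

Let $\rho(\xi)$ be the distance from $\xi$ to the nearest of these zeros. Define
\[
W=\min(1,\rho^2/w^2),\qquad w=\frac{C_0}{16M^2},\qquad
\chi=\frac{W}{\sinh Z_{ij}} .
\]
We have $|Z_{ij}|\ge|\gamma_j-\gamma_i|\rho$, $|dW/d\xi|\le2\rho/w^2$ and
$W\le\rho^2/w^2$. Also $Z^2\cosh Z\le2\sinh^2Z$, as one sees by comparing Taylor
coefficients. It follows that $\chi$ is continuous, with
\[
\left|\frac{d\chi}{d\xi}\right|\le\frac{4}{|\gamma_j-\gamma_i|\,w^2}
\le\frac{4M}{\zeta w^2}.
\]
Multiply Eq.~(\ref{poy}) by $\chi$ and integrate by parts. There is no flux
through the conductors. Because $\epsilon_i,\mu\ge1$, we have
$\int|\vec E_i||\vec H_j|\le1$, which expresses that energy travels no faster
than light. Hence
\begin{equation}
|(\vec v_i,W\vec v_j)|\le\frac{\omega_i+\omega_j}{2\omega_i\omega_j}
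\,\frac{4M}{\zeta w^2L}\le\frac{4M}{\zeta\omega L\,w^2}.
\label{orth}
\end{equation}

Let $\vec b=\vec B/(B_0\sqrt{\epsilon V})$, whose norm is at most 1. By
Eq.~(\ref{C}), $(\vec v_i,e^{-\gamma_i\xi}\vec b)\ge\sqrt{C_0}$, so that
$(\vec v_i,\vec b)\ge\sqrt{C_0}-\zeta$. The weight $W$ differs from 1 on a
fraction at most $M^2w$ of the prism. Thus $(1-W)\vec b$ has norm at most
$\sqrt{C_0}/4$, and
\[
(\vec v_i,W\vec b)\ge\sqrt{C_0}/2 .
\]
Summing over $i$, and using the Schwarz inequality and Eq.~(\ref{orth}),
\[
\frac{M^2C_0}{4}\le\sum_{i,j}(\vec v_i,W\vec v_j)
\le M+\frac{4M^3}{\zeta\omega L\,w^2}.
\]
Since $M\le M^2C_0/8$, this gives $\zeta\omega L\le32M/(C_0w^2)$, which is
Eq.~(\ref{nogo}).

For a rectangular volume the bound applies to each of the three edges. At fixed
$C_0$, the volume of any such cavity is therefore at most of order
$\Delta^{-3}$. The tree attains this order. The constant in Eq.~(\ref{nogo}) is
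very large, and the bound should be read as fixing the exponent only.

\section{Other large volume detectors}

The constants of Section~3 are conservative. For numerical estimates we use
instead Eq.~(\ref{exact}), which is exact for perfect lossless lines. We take
$d=\lambda$ and $\tau=3\pi/\omega$, so that $T=3L/2$. The estimates for the other
detectors are approximate and play no role in Sections 2 to 4.

\subsection{Power-combined cavities}

If separate cavities have a frequency spread $\sigma\gg\kappa$, they must be
overcoupled to $\beta\sim\sigma/\kappa$ for their resonances to overlap. Since
$\int P_0^2dx\propto\beta^2/(1+\beta)^3$, the scanning rate falls by a factor of
order $\kappa/\sigma$. The tree avoids this loss.

By Eq.~(\ref{rms}), the mean form factor of the tree exceeds $0.95\,C_c$ at
$\sigma_0/\omega=8\cdot10^{-4}$. It exceeds $0.75\,C_c$ at
$\sigma_0/\omega=5\cdot10^{-3}$. Both figures hold for any number of cells. For
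comparison, the 95\% tolerance of ref.~\cite{jeong} is $4\cdot10^{-6}$ at
$Q=10^5$. To carry the signal out of a lossy tree one should also keep
$y_k\ge\kappa$. Adding $\kappa$ to each $y_k$ raises Eq.~(\ref{exact}) by less
than $\kappa T$, which is $0.006$ for $L=64\lambda$ and $Q=10^5$.

\subsection{Cavities used in their lowest mode}

Consider a plasma haloscope whose local frequency varies linearly from
$\omega-\Delta$ to $\omega+\Delta$ along one edge. Along that edge the mode obeys
$-\psi''+4\omega\Delta(z/L)\psi={\rm const}\cdot\psi$. Once
$z_0=(L/4\omega\Delta)^{1/3}$ is small compared with $L$, the solution is an Airy
function. It contributes a factor $3.3\,z_0/L$ to $C$, in place of $8/\pi^2$. A
quarter of the form factor is lost at $\Delta/\omega\simeq(\lambda/L)^2$.

For the same gradient in the cells of the tree, $\bar\delta_k\le\Delta/\sqrt3$.
With $y_k=\Delta/\sqrt3$, Eq.~(\ref{exact}) shows that no more than a quarter is
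lost at $\Delta/\omega=0.03\,\lambda/L$. The tree is thus the more tolerant for
$L\gtrsim33\lambda$. At $\Delta/\omega=2\cdot10^{-4}$ it allows
$L\simeq150\lambda$ instead of $70\lambda$, or about ten times the volume before
the space taken by the lines is deducted.

In general, the volume that tolerates a given $\Delta$ scales as
$V/\lambda^3\propto(\omega/\Delta)^\alpha$. A single chain of the RADES type has
$\alpha=1$, and a lowest mode has $\alpha=3/2$. A stack of plates
\cite{madmax} obeying the $\lambda/L$ law along its axis, and the
$(\lambda/L)^2$ law across it, has $\alpha=2$. The tree has $\alpha=3$, the
largest value allowed by Eq.~(\ref{nogo}). By Eq.~(\ref{rate}), the scanning rate
at fixed $Q_L$ has exponent $2\alpha$.

Independent errors mix the lowest mode with those of wavenumber $K\gtrsim1/L$.
In perturbation theory the admixture is of order
\[
\frac{\sigma_0^2}{N}\sum_K\left(\frac{2\omega}{K^2}\right)^2
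\sim\sigma_0^2\,\omega^2d^3L .
\]
The tolerance therefore falls as $N^{-1/6}$, compared with $(\ln N)^{-1/3}$ for
the tree. This power is small. At practical sizes, the gain for independent
errors is mainly over separate cavities.

\subsection{Limitations}

The results of Sections 2 and 3 hold in the circuit model. It assigns one mode to
each cell and treats the junctions and couplers as ideal. Other modes of the
cells, parasitic reactances and errors in the coupling strengths are not
included. The lines are assumed to be no lossier than the cells, which calls for
waveguide or superconducting lines. The uniform drive in Eq.~(\ref{cell})
requires $L$ to be small compared with the axion de Broglie wavelength, about
$10^3\lambda$. This limits the range over which the scaling laws can be used.

To tune the detector, the cells are moved together and the lines of each level
are kept at a whole number of half wavelengths by ganged phase shifters.
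Eq.~(\ref{tol}) must hold at each setting, and the probability $1-q$ refers to
one setting. The number of independent frequency controls is $1+\log_8N$,
compared with $N$ for separately tuned cavities. A mechanical design has not been
attempted here.

\begin{thebibliography}{99}
\bibitem{ps} P. Sikivie, Phys. Rev. Lett. 51 (1983) 1415; Phys. Rev. D 32 (1985)
2988.
\bibitem{rev} P. Sikivie, {\it Axion Searches}, Nucl. Phys. B (Proc. Suppl.) 87
(2000) 41.
\bibitem{hag} C. Hagmann, P. Sikivie, N.S. Sullivan, D.B. Tanner and S.I. Cho,
Rev. Sci. Instrum. 61 (1990) 1076.
\bibitem{admx} T.A. Dyson et al. (ADMX), arXiv:2611.28500.
\bibitem{lentz} E.W. Lentz, C.R. Boutan, M.S. Taubman and K.L. Gervais,
arXiv:2601.21074.
\bibitem{jeong} J. Jeong, S. Youn, S. Ahn, C. Kang and Y.K. Semertzidis,
arXiv:1707.05925.
\bibitem{cell} J. Jeong, S. Youn, S. Ahn, J.E. Kim and Y.K. Semertzidis, Phys.
Lett. B 777 (2018) 412.
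\bibitem{bee} M.O. Withers and C.-L. Kuo, arXiv:2404.06627.
\bibitem{plasma} M. Lawson, A.J. Millar, M. Pancaldi, E. Vitagliano and
F. Wilczek, Phys. Rev. Lett. 123 (2019) 141802; X. Bai et al. (ALPHA),
arXiv:2608.10292.
\bibitem{baker} O.K. Baker et al., arXiv:1110.2180.
\bibitem{kuo} C.-L. Kuo, arXiv:1910.04156.
\bibitem{bartram} C. Bartram et al., arXiv:2610.36684.
\bibitem{rades} A. \'Alvarez Melc\'on et al., arXiv:2002.07639.
\bibitem{knapp} E.A. Knapp, B.C. Knapp and J.M. Potter, Rev. Sci. Instrum. 39
(1968) 979.
\bibitem{clock} F. O'Mahony, C.P. Yue, M.A. Horowitz and S.S. Wong, IEEE J.
Solid-State Circuits 38 (2003) 1813.
\bibitem{match} M. Ajtai, J. Koml\'os and G. Tusn\'ady, Combinatorica 4 (1984)
259; P.W. Shor and J.E. Yukich, Ann. Probab. 19 (1991) 1338.
\bibitem{hoef} W. Hoeffding, J. Amer. Statist. Assoc. 58 (1963) 13.
\bibitem{madmax} A. Caldwell et al., Phys. Rev. Lett. 118 (2017) 091801.
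\end{thebibliography}

\end{document}
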